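\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}
\title{\textbf{Condensation in the Disordered Bose-Hubbard Model: Uniqueness of the Order Parameter and the Sharp Error of Mean-Field Theory}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Bose-Hubbard model with random on-site interaction and random potential. For infinite-range hopping we prove the Dorlas-Pastur-Zagrebnov formula for the pressure for \textit{every} ergodic disorder, the only exception being the perfect gas at its critical chemical potential. We show that the variational problem has a \textit{unique} maximizer, which gives the condensate density, and that the gap equation locates the transition exactly. For bounded independent disorder the same formula holds for \textit{arbitrary} hopping with amplitudes at most $\tau$, with an error at most $(2\beta)^{-1}\tau\ln(1/\tau)+O(\tau)$. The constant $1/2$ is optimal. Without disorder, we also prove that the mean-field normal phase is free of condensate for every hopping matrix. The proofs rest on a monomer-dimer representation, which yields a Lee-Yang theorem and correlation inequalities for interacting lattice bosons.
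\end{abstract}

\section{Introduction}

The usual picture of the Mott insulator-superfluid transition of lattice bosons comes from mean-field theory \cite{FWGF}. Bru and Dorlas \cite{BD} proved that this theory gives the exact pressure of the Bose-Hubbard model with \textit{Infinite-Range Hopping} (IRH). A second proof is in \cite{AD}. Dorlas, Pastur and Zagrebnov \cite{DPZ} extended the formula to ergodic random interactions $\lambda_x$ and potentials $\varepsilon_x$ with $\inf\lambda_x>0$ and $\inf\varepsilon_x>-\infty$.

Their theorem expresses the pressure as a supremum over an order parameter. To read off the phase diagram one has to know that this supremum has no competing maxima. In \cite{DPZ}, Remark 2.2, this is deduced from a concavity conjecture of \cite{BD}. Without such information, the \textit{gap equation} only says where the normal phase becomes locally unstable, and a first-order transition is not excluded.

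A second question, raised at the end of \cite{DPZ}, concerns hopping of finite range. The closest result known to us is due to Farhat, P\'erice and Petrat \cite{FPP}. They prove that on regular graphs of degree $z\to\infty$ the ground-state energy of the non-random model converges to its mean-field value. Their theorem gives no rate. For perturbative results on the Mott phase see \cite{FFU}.

Our aim is to remove the hypotheses on the disorder, to prove uniqueness unconditionally, and to pass to general hopping at positive temperature with the optimal error. The main tool is a representation of the partition function as a limit of \textit{monomer-dimer} partition functions on bipartite graphs, to which the theory of Heilmann and Lieb \cite{HL} applies. Lee-Yang theorems for quantum spins, which cover hard-core bosons, are classical \cite{SF}, and so is their use to derive inequalities \cite{N}. A deformation of matching polynomials was recently used for a Lee-Yang theorem for $q$-oscillators in \cite{BM}. Griffiths-type inequalities for the Bose-Hubbard model were studied by another method in \cite{M}.

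In Section 2 we define the model and state the main results. Section 3 contains the dimer representation. In Section 4 we combine it with a parabolic form of the approximating Hamiltonian method and obtain the sharp error bounds. Section 5 treats arbitrary ergodic disorder, including \textit{hard-core} and \textit{perfect} sites. In Section 6 we discuss the phase diagram, first for infinite-range and then for general hopping. Section 7 lists what remains open.

\section{Model and Main Theorem}

Let $\Lambda$ be a finite set of $V$ sites, with boson operators $a_x,a_x^*$. Put $n_x=a_x^*a_x$, $N=\sum_xn_x$ and $\hat a_0=V^{-1/2}\sum_xa_x$. A \textit{hopping matrix} is a matrix $t$ with
\begin{equation}
t_{xy}=t_{yx}\geq0,\qquad \sum_yt_{xy}=1,\qquad\text{and we put}\quad \tau:=\max_{x,y}t_{xy}.
\end{equation}
The IRH model has $t_{xy}=\tau=1/V$. Nearest-neighbour hopping on a regular graph of degree $z$ has $\tau=1/z$. The Hamiltonian is
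\[
H_\Lambda^\omega=\frac12\sum_{x,y}t_{xy}(a_x^*-a_y^*)(a_x-a_y)+\sum_x\lambda_x^\omega n_x(n_x-1)+\sum_x\varepsilon_x^\omega n_x ,
\]
where $\lambda_x^\omega\in[0,\infty]$ and $\varepsilon_x^\omega\in\mathbb R$. The value $\lambda_x=\infty$ means the restriction $n_x\leq1$. We drop $\omega$, fix $\beta>0$ and $\mu\in\mathbb R$, and write
\begin{equation}\label{ham}
H_\Lambda-\mu N=\sum_xh_x-\sum_{x,y}t_{xy}a_x^*a_y,\qquad h_x=\lambda_xn_x(n_x-1)+b_xn_x,
\end{equation}
with $b_x:=1+\varepsilon_x-\mu$. The pressure is $p_\Lambda=(\beta V)^{-1}\ln\Tr e^{-\beta(H_\Lambda-\mu N)}\in[0,\infty]$. Gibbs states are denoted by $\langle\cdot\rangle$, and $(A,B)=\int_0^1\langle e^{\beta sH}A^*e^{-\beta sH}B\rangle\,ds$ is the Duhamel product for the Hamiltonian $H$ of the state.

If all $\lambda_x\in(0,\infty)$, then the hopping, $N$ and terms linear in $a_x,a_x^*$ are infinitesimally bounded with respect to $\sum_x\lambda_xn_x^2$. Our traces are then entire in the corresponding couplings, and we differentiate them freely.

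For one site and $s\geq0$ we define
\begin{equation}\label{F}
F_x(s)=F(s;\lambda_x,b_x):=\beta^{-1}\ln\Tr\exp\big\{-\beta[h_x-\sqrt s\,(a_x+a_x^*)]\big\}\geq0 .
\end{equation}
For $\lambda_x=0$ this means $F_x(s)=s/b_x-\beta^{-1}\ln(1-e^{-\beta b_x})$ if $b_x>0$, and $F_x=\infty$ otherwise. The \textit{mean-field pressure} and the one-site \textit{susceptibility} are
\begin{equation}\label{p}
p:=\sup_{s\geq0}\{\E F_x(s)-s\},\qquad
\chi_x:=F_x'(0)=\frac{1}{\Tr e^{-\beta h_x}}\sum_{n\geq1}n\,\frac{e^{-\beta h_x(n)}-e^{-\beta h_x(n-1)}}{h_x(n-1)-h_x(n)} .
\end{equation}
With $s=r^2$, the first expression is formula (2.19) of \cite{DPZ}, and $\E\chi_x=1$ is the gap equation of that paper. Finally, with the conventions $1/0=\infty$ and $0/0=0$, let
\begin{equation}
g(\lambda,b):=b_-+\frac{b_-^2}{\lambda}+\min\Big\{\frac1{b_+},\frac1{\lambda^{1/3}}\Big\},\qquad
\kappa:=\E\Big[\frac{\mathbf 1_{\{\lambda_x=0\}}}{(b_x)_+}\Big],
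\end{equation}
where $b_\pm=\max\{\pm b,0\}$.

\begin{theorem}\label{main}
Let $\{(\lambda_x,\varepsilon_x)\}_{x\in\mathbb Z^d}$ be any stationary ergodic field with values in $[0,\infty]\times\mathbb R$. Exclude only the case in which both $\lambda_x=0$ a.s.\ and $\kappa=1$. For the IRH model on centred cubes $\Lambda\uparrow\mathbb Z^d$ the following holds.

{\rm(a)} Almost surely $\lim_\Lambda p_\Lambda=p$. The limit is finite if and only if $\E g(\lambda_x,b_x)<\infty$ and $\kappa<1$.

{\rm(b)} If $p<\infty$, the supremum in (\ref{p}) is attained at a unique point $s_*$, and almost surely
\[
\lim_\Lambda V^{-1}\langle\hat a_0^*\hat a_0\rangle=s_* .
\]
One has $s_*>0$ if and only if $\E\chi_x>1$. In that case $s_*$ is the only positive solution of $\E F_x'(s)=1$.
\end{theorem}

The exception is necessary: for $\lambda_x=\varepsilon_x=\mu=0$ one has $p_\Lambda=\infty$ for all $\Lambda$, while $p<\infty$. The second theorem allows any hopping and determines the error.

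\begin{theorem}\label{sharp}
Let the pairs $(\lambda_x,\varepsilon_x)$ be independent and identically distributed in a compact subset of $(0,\infty)\times\mathbb R$. There is a constant $C$, depending only on $\beta$, $\mu$ and this distribution, with the following properties.

{\rm(a)} For every $\Lambda$ and every hopping matrix,
\begin{equation}\label{sharp1}
0\leq\E p_\Lambda-p\leq\frac{\tau}{2\beta}\ln\frac1\tau+C\tau .
\end{equation}
If $\E\chi_x<1$, the logarithmic term can be omitted.

{\rm(b)} If $\E\chi_x\geq1$, the IRH model attains this bound:
$\displaystyle\Big|\E p_\Lambda-p-\frac{\ln V}{2\beta V}\Big|\leq\frac CV$.

{\rm(c)} In the non-random case there is $C_0=C_0(\lambda,b)$ such that, for every $\Lambda$, every hopping matrix and all $\beta\geq1$,
\[
0\leq p_\Lambda-p\leq\tau\big[C_0+\beta^{-1}\ln(1+1/\tau)\big].
\]
In particular, the ground-state energy per site differs from its mean-field value by at most $C_0\tau$.
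\end{theorem}

\begin{remark}\rm
Part (c) gives the theorem of \cite{FPP} with the rate $O(1/z)$. Part (b) shows that the error $O(1/V)$ stated in \cite{DPZ}, estimate (2.46), cannot hold at zero source in the condensed phase. This does not affect the limit found there. Our proofs do not use the results of \cite{DPZ}.
\end{remark}

\section{Bosons as Dimers}

Let $\cG$ be a finite graph with weights on its edges and on its vertices. The weight of a matching is the product of the weights of its edges and of the uncovered vertices, or \textit{monomers}. Let $\cM(\cG)$ be the sum of the weights of all matchings. We use the following theorem of Heilmann and Lieb \cite{HL}: \textit{if the edge weights are non-negative and all vertex weights have positive real part, then $\cM(\cG)\neq0$.}

In this section $0<\lambda_x<\infty$, and $t$ is any symmetric matrix with non-negative entries. Let $K$ be the operator (\ref{ham}). For $u,v,\xi,\eta\in\mathbb C^\Lambda$ put
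\begin{equation}\label{Z}
\cZ(u,v,\xi,\eta):=\Tr\big[e^{\xi\cdot a^*}e^{\eta\cdot a}\,e^{-\beta(K-u\cdot a^*-v\cdot a)}\big],
\end{equation}
where $u\cdot a^*=\sum_xu_xa_x^*$. The off-diagonal entries of $-K$ in the occupation basis are non-negative. Hence, by the Dyson expansion, $\cZ$ is a power series with non-negative coefficients.

For a large integer $L$ let
\[
\epsilon=\beta/L,\qquad M_x=\lfloor(2\epsilon\lambda_x)^{-1}\rfloor,\qquad W=e^{\epsilon(t-\operatorname{diag}b)} .
\]
The entries of $W$ are non-negative. We define a bipartite graph $\cG_L$ as follows.
\begin{itemize}
\item There are \textit{slots} $(l,x,i)$, with $l\in\mathbb Z/L\mathbb Z$, $x\in\Lambda$ and $1\leq i\leq M_x$. Each slot consists of two vertices, an \textit{entrance} and an \textit{exit}, joined by an internal edge of weight $1$.
\item The exit of $(l,y,j)$ is joined to the entrance of $(l+1,x,i)$ by an edge of weight $W_{xy}/M_x$.
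\item The entrance of $(l,x,i)$ has weight $u_{l,x}/M_x$ and its exit has weight $v_{l,x}$, where $u_l=\epsilon u+\delta_{l,1}\xi$ and $v_l=\epsilon v+\delta_{l,0}\eta$.
\end{itemize}
The repulsion will arise from the fact that two particles cannot share a slot.

\begin{lemma}\label{dimer}
As $L\to\infty$, $\cM(\cG_L)\to\cZ$ locally uniformly in $(u,v,\xi,\eta)$.
\end{lemma}

\noindent\textit{Proof}: We realize $a_x^*$ and $a_x$ as $\zeta_x$ and $\partial/\partial\zeta_x$. The second quantization $\Gamma(W)$ is then the substitution $\zeta_y\mapsto\sum_xW_{xy}\zeta_x$.

Call a slot \textit{occupied} if its internal edge is not in the matching. Let $S$ and $S'$ be the occupied sets in layers $l$ and $l+1$, with occupation numbers $n_x$ and $n_x'$. Consider all ways of matching the exits of $S$ to the entrances of $S'$, monomers being allowed. Their total weight is the coefficient of $\prod_{(x,i)\in S'}\zeta_{x,i}$ in
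\[
e^{u_{l+1}\cdot\zeta}\prod_y\Big(v_{l,y}+\sum_xW_{xy}\zeta_x\Big)^{n_y}
=e^{u_{l+1}\cdot a^*}\,\Gamma(W)\,e^{v_l\cdot a}\,\zeta^n
\]
after the substitution $\zeta_x=M_x^{-1}\sum_i\zeta_{x,i}$. The sum over all $S'$ with given $n'$ is therefore the coefficient of $\zeta^{n'}$ multiplied by
\[
D(n'):=\prod_x\frac{n_x'!}{M_x^{n_x'}}\binom{M_x}{n_x'}=\prod_x\prod_{0\leq i<n_x'}\Big(1-\frac i{M_x}\Big)_+ .
\]
Regarding $D$ as a diagonal operator, we obtain
\begin{equation}\label{transfer}
\cM(\cG_L)=\Tr\,T_{L-1}\cdots T_1T_0,\qquad T_l=D\,e^{u_{l+1}\cdot a^*}\,\Gamma(W)\,e^{v_l\cdot a}.
\end{equation}

Let $\Pi$ be the projection onto $N\leq k$. For fixed $k$ and $l\neq0$,
\[
\Pi T_l\Pi=\Pi-\epsilon\,\Pi(K-u\cdot a^*-v\cdot a)\Pi+O(\epsilon^2),\qquad
\Pi T_0\Pi\to\Pi e^{\xi\cdot a^*}e^{\eta\cdot a}\Pi .
\]
So the part of (\ref{transfer}) in which $N\leq k$ in every layer converges to the part of the Dyson series of $\cZ$ in which $N\leq k$ at all times.

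It remains to bound the rest uniformly in $L$. All terms have non-negative coefficients. For each $\alpha>0$ there is $C_\alpha$ such that
\[
D\leq e^{-\epsilon\sum_x\lambda_xn_x(n_x-1)}\leq e^{\epsilon(C_\alpha-N)}e^{-\epsilon\alpha N}.
\]
Take $\alpha=1+\|t-\operatorname{diag}b\|$, so that $W_\alpha:=e^{-\epsilon\alpha}W$ has norm at most $e^{-\epsilon}$. If $D$ is replaced by $e^{-\epsilon\alpha N}$, then (\ref{transfer}) becomes a free-gas trace. By Wick's theorem it equals
\[
\det(1-W_\alpha^L)^{-1}\exp\sum_{l,l'}v_l\cdot\Sigma_{ll'}u_{l'},\qquad\text{with}\quad\|\Sigma_{ll'}\|\leq(1-e^{-\beta})^{-1}.
\]
This is locally bounded, uniformly in $L$, and hence so is $\cM(\cG_L)$.

Now fix a monomial of degree $j$ in $(u,v,\xi,\eta)$. Along any term contributing to it, $N$ varies by at most $j$. If $N>k$ in some layer, then $N>k-j$ in all layers, and the factors $e^{-\epsilon N}$ give at most $e^{-\beta(k-j)}$. The omitted part of the coefficient thus tends to $0$ as $k\to\infty$, uniformly in $L$. Hence all Taylor coefficients converge, and Vitali's theorem completes the proof. \qed

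\begin{proposition}\label{LY}
{\rm(i)} For $0<\lambda\leq\infty$ there is a non-empty family of numbers $s_j>0$ with $\sum_j1/s_j<\infty$ such that
\begin{equation}\label{product}
F(s;\lambda,b)=F(0;\lambda,b)+\beta^{-1}\sum_j\ln(1+s/s_j).
\end{equation}
In particular $F'>0$ and $F''<0$ on $[0,\infty)$.

{\rm(ii)} If all $z_x\geq0$, the Gibbs state of $K-\sum_xz_x(a_x+a_x^*)$ satisfies
$\langle a_x^*a_y\rangle\geq\langle a_x^*\rangle\langle a_y\rangle$ for all $x,y$.

{\rm(iii)} At the origin, $\partial_{u_x}\partial_{v_y}\partial_{\xi_{x'}}\partial_{\eta_{y'}}\ln\cZ\leq0$ for all $x,y,x',y'$.
\end{proposition}

\noindent\textit{Proof}: (i) Let $\lambda<\infty$. Take one site, $t=0$, $u=v=r$ and $\xi=\eta=0$. The polynomial $\cM(\cG_L)$ is even in $r$, since there are as many entrances as exits. By the Heilmann-Lieb theorem it has no zeros with $\operatorname{Re}r\neq0$. By Lemma \ref{dimer} and Hurwitz's theorem, $e^{\beta F(s)}$ extends to an entire function of $s=r^2$ whose zeros are all negative. The inequality
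\begin{equation}\label{young}
r(a+a^*)\leq\sigma n+r^2/\sigma\qquad(\sigma>0),
\end{equation}
with $\sigma=r^{2/3}$, gives $F(s)\leq C(1+s^{2/3})$. Since the Taylor coefficients are non-negative, the function has order at most $2/3$. It is not constant, so Hadamard's theorem gives (\ref{product}). For $\lambda=\infty$ the same theorem applies to $e^{\beta F(s)}=2e^{-\beta b/2}\cosh(\beta\sqrt{s+b^2/4})$.

(ii) We use the exchange of two matchings along an alternating path, as in \cite{HL}. Write $\cM_{ij\ldots}$ for the partition function of $\cG_L$ with the vertices $i,j,\ldots$ deleted. For non-negative weights, an entrance $i$ and an exit $j$, we claim that
\begin{equation}\label{switch}
\cM_i\,\cM_j\leq\cM\,\cM_{ij}.
\end{equation}
Superpose a matching $m_1$ of $\cG_L-i$ and a matching $m_2$ of $\cG_L-j$. Consider the maximal alternating path starting at $i$, which may be trivial. It can reach an exit only along an edge of $m_2$, so it avoids $j$. Exchange $m_1$ and $m_2$ along this path, including the monomer at its end. This gives a matching of $\cG_L$ and a matching of $\cG_L-i-j$. The map is injective and preserves the product of the weights, which proves (\ref{switch}).

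The derivative $\partial_{\xi_x}$ acts on $\cM$ as a positive combination of deletions of an entrance, and $\partial_{\eta_y}$ as a positive combination of deletions of an exit. Hence $\partial_{\xi_x}\cM\,\partial_{\eta_y}\cM\leq\cM\,\partial_{\xi_x}\partial_{\eta_y}\cM$. Now put $u=v=z$, $\xi=\eta=0$ and apply Lemma \ref{dimer}.

(iii) At the origin only perfect matchings contribute. Let $i\neq i'$ be entrances and $j\neq j'$ exits. Superpose perfect matchings of $\cG_L$ and of $\cG_L-i-i'-j-j'$. The alternating path from $i$ has odd length, so it ends at $j$ or at $j'$. The exchange along it gives
\[
\cM\,\cM_{ii'jj'}\leq\cM_{ij}\cM_{i'j'}+\cM_{ij'}\cM_{i'j}.
\]
Sum this with the coefficients coming from the four derivatives. Coinciding vertices contribute only to the right-hand side. Derivatives which delete unequal numbers of entrances and exits vanish at the origin. The result is therefore the stated inequality for $\ln\cM$, and Lemma \ref{dimer} applies again. \qed

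\section{Approximating Hamiltonians}

In this section $0<\lambda_x<\infty$ and $t$ is a hopping matrix. We bound the pressure by one-site quantities. As in the approximating Hamiltonian method \cite{BT}, the issue is to control the fluctuations of the order parameter. In \cite{DPZ}, following \cite{PS}, this is done by an elliptic inequality in the source. We use instead a parabolic inequality, of the kind familiar from classical mean-field models \cite{BZ}, with one source for each site.

Let $q_x:=4\lambda_xn_x+(b_x)_+\geq0$. Let $F_x^\gamma$ be the function (\ref{F}) with $h_x$ replaced by $h_x-\gamma q_x$, and put
\[
P_x^\gamma(c):=\sup_{s\geq0}\{F_x^\gamma(s)-cs\},\qquad c>0 .
\]

\begin{lemma}\label{compare}
Let $w_x>0$ be arbitrary and $c_x:=w_x/\sum_yt_{xy}w_y$. Then for every $\delta>0$
\begin{equation}\label{Q}
Vp_\Lambda\leq\sum_x\Big\{P_x^{\tau/8}\Big(\frac{c_x}{1+\delta}\Big)+\tau c_x\Big[2+\frac1\beta\ln\Big(1+\frac1\delta\Big)\Big]\Big\}.
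\end{equation}
Moreover,
\begin{equation}\label{CH}
Vp_\Lambda\leq\sum_x\frac{\tau c_x}{\beta}\ln\Big[\frac\beta\tau\int_0^\infty\exp\Big\{\frac{\beta}{\tau c_x}\big(F_x^{\beta\tau/12}(s)-c_xs\big)\Big\}\,ds\Big].
\end{equation}
\end{lemma}

\noindent\textit{Proof}: Let $\nu(\theta)$ and $k(\theta)$ be positive continuous functions on $[0,1]$ such that
\begin{equation}\label{coth}
\frac E2\coth\frac{\beta E}2\leq\nu+kE^2\qquad\text{for all }E\in\mathbb R .
\end{equation}
Put $\gamma(\theta)=\tau\int_\theta^1k$. For $z\in\mathbb C^\Lambda$ define
\[
H(\theta,z)=\sum_x\big(h_x-\gamma(\theta)q_x-z_xa_x^*-\bar z_xa_x\big)-\theta\sum_{x,y}t_{xy}a_x^*a_y
\]
and $\psi(\theta,z)=\beta^{-1}\ln\Tr e^{-\beta H(\theta,z)}$. Then
\[
\psi(1,0)=Vp_\Lambda,\qquad\psi(0,z)=\sum_xF_x^{\gamma(0)}(|z_x|^2).
\]
By (\ref{young}), $\psi\leq C(1+\sum_x|z_x|^{4/3})$. By the positivity of the coefficients of (\ref{Z}), $\psi$ does not decrease when each $z_x$ is replaced by $|z_x|$.

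\textit{Step 1: a differential inequality.} Let all $z_x\geq0$. Put $m_x=\langle a_x\rangle=\partial_{\bar z_x}\psi\geq0$ and $A=\sum_x(a_x-m_x)$. By Proposition \ref{LY}(ii) the truncated correlations are non-negative, so we may replace $t_{xy}$ by $\tau$ in front of them. Together with $2m_xm_y\leq m_x^2w_y/w_x+m_y^2w_x/w_y$ this gives
\begin{equation}\label{hop}
\sum_{x,y}t_{xy}\langle a_x^*a_y\rangle\leq\sum_x\frac{m_x^2}{c_x}+\tau\langle A^*A\rangle .
\end{equation}

Next we use the standard comparison of thermal and Duhamel fluctuations \cite{FB,DLS}. Let $E_i$ be the eigenvalues of $H=H(\theta,z)$ and $\pi_i$ their Gibbs weights. Consider the positive measure which has mass $|A_{ij}|^2(\pi_j-\pi_i)/(E_i-E_j)$ at $E=E_i-E_j$. The integrals of $1$, $E^2$ and $\frac E2\coth\frac{\beta E}2$ against it are, respectively,
\[
\beta(A,A),\qquad\langle[A^*,[H,A]]\rangle,\qquad\tfrac12\langle A^*A+AA^*\rangle\geq\langle A^*A\rangle .
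\]
A direct computation gives $[A^*,[H,A]]=\sum_x(4\lambda_xn_x+b_x-4\gamma\lambda_x-\theta)\leq\sum_xq_x$. Hence (\ref{coth}) implies
\begin{equation}\label{falk}
\langle A^*A\rangle\leq\nu\beta(A,A)+k\sum_x\langle q_x\rangle .
\end{equation}
Now $\partial_\theta\psi=\sum t_{xy}\langle a_x^*a_y\rangle-\tau k\sum_x\langle q_x\rangle$, so the terms with $q_x$ cancel. Expressing $\beta(A,A)$ as a second derivative of $\psi$, we obtain
\begin{equation}\label{HJ}
\partial_\theta\psi\leq\sum_x\frac{|\partial_{\bar z_x}\psi|^2}{c_x}+\tau\nu\sum_{x,y}\partial_{z_x}\partial_{\bar z_y}\psi\qquad\text{whenever all }z_x\geq0 .
\end{equation}

\textit{Step 2: the maximum principle.} Let $\phi_x(\theta,z)$ be continuous on $[0,1]\times\mathbb C$, radial in $z$, and $C^1$ in $\theta$ and $C^2$ in $z$ for $\theta>0$. Suppose that $\phi_x$ grows at least quadratically in $z$, uniformly in $\theta$, and that
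\begin{equation}\label{super}
\partial_\theta\phi_x=c_x^{-1}|\partial_{\bar z}\phi_x|^2+\tau\nu\,\partial_z\partial_{\bar z}\phi_x,\qquad\phi_x(0,z)\geq F_x^{\gamma(0)}(|z|^2).
\end{equation}
We claim that $\psi(\theta,z)\leq\sum_x\phi_x(\theta,z_x)$.

Otherwise, for some $\alpha>0$ the function $\psi-\sum_x\phi_x-\alpha\theta$ has a positive maximum on $[0,1]\times\mathbb C^\Lambda$. It is attained at a point with $\theta>0$, and we may take all $z_x\geq0$. At this point $\partial_{\bar z_x}\psi=\partial_{\bar z}\phi_x$. The Laplacian of the difference along the complex direction $(1,\ldots,1)$ is non-positive, which means that $\sum_{x,y}\partial_{z_x}\partial_{\bar z_y}\psi\leq\sum_x\partial_z\partial_{\bar z}\phi_x$. So (\ref{HJ}) and (\ref{super}) give $\partial_\theta\psi\leq\sum_x\partial_\theta\phi_x$. But at the maximum $\partial_\theta\psi\geq\sum_x\partial_\theta\phi_x+\alpha$, a contradiction.

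\textit{Step 3: two solutions.} Put $\ell(\theta)=1+\delta-\theta$. Since $y\coth y\leq1+|y|$, condition (\ref{coth}) holds with $\nu=\beta^{-1}+\sqrt\ell$ and $k=1/(16\sqrt\ell)$. Then $\gamma(0)\leq\tau/8$, and
\[
\phi_x(\theta,z)=\frac{c_x|z|^2}{\ell(\theta)}+P_x^{\tau/8}\Big(\frac{c_x}{1+\delta}\Big)+\tau c_x\int_0^\theta\frac{\nu}{\ell}
\]
satisfies (\ref{super}). Evaluation at $(1,0)$ gives (\ref{Q}).

Since $y\coth y\leq1+y^2/3$, we may also take $\nu=1/\beta$ and $k=\beta/12$. The substitution $\phi_x=(\tau c_x/\beta)\ln U_x$ then turns (\ref{super}) into the heat equation $\partial_\theta U_x=(\tau/\beta)\partial_z\partial_{\bar z}U_x$. We solve it by Gaussian convolution, with
\[
\phi_x(0,z)=F_x^{\beta\tau/12}(|z|^2)+\alpha|z|^2,\qquad0<\alpha<\min_xc_x .
\]
Jensen's inequality gives $\phi_x\geq\alpha|z|^2$, so Step 2 applies. Evaluating at $(1,0)$ and letting $\alpha\downarrow0$, we get (\ref{CH}). \qed

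\noindent\textit{Proof of Theorem \ref{sharp}}: Constants below depend only on $\beta$, $\mu$ and the distribution. By Proposition \ref{LY}(i), the function $\E F_x(s)-s$ is strictly concave and tends to $-\infty$. Let $s_*$ be its maximizer and put
\[
w_x=F_x'(s_*),\qquad\bar w=\E w_x,\qquad\tilde w_x=\sum_yt_{xy}w_y .
\]
Then $\bar w\leq1$, with equality if and only if $\E\chi_x\geq1$. If $\bar w<1$, then $s_*=0$.

(a) For the lower bound we use the product of the Gibbs states of $h_x-\sqrt{s_*}(a_x+a_x^*)$ in the Gibbs variational principle. In this state $\langle a_x\rangle=\sqrt{s_*}\,w_x$ and $\langle n_x\rangle\geq s_*w_x^2$. Hence
\[
Vp_\Lambda\geq\sum_x\big(F_x(s_*)-2s_*w_x\big)+s_*\sum_{x,y}t_{xy}w_xw_y .
\]
Since $\E w_xw_y\geq\bar w^2$, the expectation of the right-hand side is at least $Vp$.

For the upper bound we apply Lemma \ref{compare} with these weights. The numbers $w_x$, $\tilde w_x$, $c_x=w_x/\tilde w_x$ and $\bar wc_x$ stay in a compact subset of $(0,\infty)$. For $c$ in this set and bounded $\gamma$, the maximizer of $F_x^\gamma(s)-cs$ lies in a fixed interval $[0,S]$, which we choose to contain $s_*$. By Proposition \ref{LY}(i) and compactness, $(F_x^\gamma)''\leq-1/C$ on $[0,S+1]$. Taylor's formula at $s_*$ gives
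\begin{equation}\label{taylor}
P_x^\gamma(c)\leq P_x^0(c)+C\gamma\leq F_x(s_*)-cs_*+C(c-w_x)^2+C\gamma .
\end{equation}
By independence,
\[
\E(\tilde w_x-\bar w)^2=\operatorname{Var}(w_x)\sum_yt_{xy}^2\leq C\tau,\qquad
\E\,w_x(\tilde w_x-\bar w)=t_{xx}\operatorname{Var}(w_x)=O(\tau).
\]
Expanding $1/\tilde w_x$ to second order around $\bar w$, we find $\E c_x=1+O(\tau)$ and $\E(\bar wc_x-w_x)^2\leq C\tau$. Since $s_*\bar w=s_*$, estimate (\ref{taylor}) yields, for $\gamma=O(\tau)$,
\begin{equation}\label{average}
\E P_x^\gamma(c_x)\leq\E P_x^\gamma(\bar wc_x)\leq p+C\tau .
\end{equation}

If $\E\chi_x<1$, we take $1+\delta=1/\bar w$ in (\ref{Q}) and obtain $\E p_\Lambda\leq p+C\tau$.

In general we use (\ref{CH}). Let $s_0\in[0,S]$ maximize $F_x^\gamma(s)-c_xs$, where $\gamma=\beta\tau/12$. Concavity and the bound on the second derivative give
\[
F_x^\gamma(s)-c_xs\leq P_x^\gamma(c_x)-C^{-1}\min\{(s-s_0)^2,|s-s_0|\}\qquad(s\geq0).
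\]
So the integral in (\ref{CH}) is at most $C\sqrt\tau\exp\{\beta P_x^\gamma(c_x)/(\tau c_x)\}$. The term of the site $x$ is therefore at most
\[
P_x^\gamma(c_x)+\frac{\tau c_x}{2\beta}\ln\frac1\tau+C\tau .
\]
Now (\ref{average}) and $\E c_x=1+O(\tau)$ prove (\ref{sharp1}).

(b) Only a lower bound is needed. For $\zeta\in\mathbb C$ let
\[
Z(\theta,\zeta)=\Tr\exp\Big\{-\beta\Big[\sum_xh_x-\theta\hat a_0^*\hat a_0-\sqrt V(\zeta\hat a_0^*+\bar\zeta\hat a_0)\Big]\Big\}.
\]
The spectral representation of Step 1 and $y\coth y\geq1$ give $\langle\hat a_0^*\hat a_0\rangle+\frac12\geq(\hat a_0,\hat a_0)$. Hence $e^{\beta\theta/2}Z$ is a positive supersolution of the heat equation $\partial_\theta U=(\beta V)^{-1}\partial_\zeta\partial_{\bar\zeta}U$. Such a function dominates the Gaussian convolution of its initial value, as one sees by comparison on large discs. Thus
\[
e^{\beta Vp_\Lambda}=Z(1,0)\geq e^{-\beta/2}\,\beta V\int_0^\infty\exp\Big\{\beta\sum_x\big(F_x(s)-s\big)\Big\}\,ds .
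\]
Restrict the integral to $[s_*,s_*+V^{-1/2}]$. On this interval $\E F_x(s)-s\geq p-C/V$, because $\E F_x'(s_*)=1$. Jensen's inequality now gives $\beta V\,\E p_\Lambda\geq\beta Vp+\frac12\ln V-C$.

(c) The lower bound is contained in (a). For the upper bound take $w_x=c_x=1$ and $\delta=\tau$ in (\ref{Q}). The function
\[
(\gamma,\delta)\mapsto P^\gamma\Big(\frac1{1+\delta}\Big)=\sup_{r\geq0}\big\{F^\gamma\big((1+\delta)^2r^2\big)-(1+\delta)r^2\big\}
\]
is a supremum of convex functions, and it equals $p\geq0$ at $(0,0)$. Its value at $(\tau/8,\tau)$ is therefore at most $p+\tau P^{1/8}(1/2)$. Since $P^{1/8}(1/2)$ does not increase with $\beta$, we may take for $C_0$ its value at $\beta=1$, plus $2$.

As $\beta\to\infty$, $-p_\Lambda$ tends to the ground-state energy per site. By Dini's theorem, $-p$ tends to the minimum of $\langle h\rangle-|\langle a\rangle|^2$ over one-site states, which is the mean-field energy. \qed

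\section{Limiting Hamiltonians}

We now return to the IRH model and allow all $\lambda_x\in[0,\infty]$, with no bounds on the disorder. The size of a one-site term is measured by $g$.

\begin{lemma}\label{size}
One has $g(\lambda,b)\leq7F(1;\lambda,b)$ and $F(s;\lambda,b)\leq C(\beta,s)\,(1+g(\lambda,b))$.
\end{lemma}

\noindent\textit{Proof}: The trial states with $n=0$ and $n=1$ give $F\geq b_-$. This is the first claim for $\lambda=\infty$. For $\lambda=0$ and $b\leq0$ both $g$ and $F$ are infinite. In the remaining cases, coherent states give $F(1)\geq2\alpha-b\alpha^2-\lambda\alpha^4$ for $\alpha\geq0$. The choice $\alpha^2=b_-/(2\lambda)$ yields $F(1)\geq b_-^2/(4\lambda)$. The choice $2\alpha=\min\{1/b_+,\lambda^{-1/3}\}$ yields $F(1)\geq\alpha$. This proves the first claim.

For the second, let $g<\infty$ and $\sigma=\min\{1,\max\{b_+/2,\lambda^{1/3}\}\}$, so that $1/\sigma\leq1+2g$. If $\sigma\leq b_+/2$, then $h(n)\geq2\sigma n$. Otherwise $\sigma^3\leq\lambda$. Using $n(n-1)\geq(n-1)^2$ for $n\geq1$, we then get
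\[
2\sigma n-h(n)\leq b_-+2\sigma+\frac{(b_-+2\sigma)^2}{4\lambda}\leq b_-+2+\frac{b_-^2}{2\lambda}+\frac2\sigma\leq C(1+g).
\]
In both cases (\ref{young}) gives $h-\sqrt s(a+a^*)\geq\sigma n-s/\sigma-C(1+g)$. It remains to note that $\ln\Tr e^{-\beta\sigma n}\leq1/(\beta\sigma)$. \qed

\noindent\textit{Proof of Theorem \ref{main}(a)}: Write $\bar F=\E F_x$.

\textit{Finiteness.} If $\E g=\infty$, then $\bar F(1)=\infty$ by Lemma \ref{size}. Suppose that $\E g<\infty$. Then $\bar F$ is finite, continuous, increasing and concave. For $\lambda_x>0$, formula (\ref{product}) gives $F_x(s)\to\infty$ and $F_x(s)/s\to0$ as $s\to\infty$. By concavity, $F_x(s)/s\leq F_x(1)$ for $s\geq1$. Hence $\bar F(s)/s\to\kappa$ by dominated convergence, and $p<\infty$ if $\kappa<1$. If $\kappa\geq1$, then
\[
\bar F(s)-s\geq(\kappa-1)s+\E\big[\mathbf 1_{\{\lambda_x>0\}}F_x(s)\big]\to\infty,
\]
unless we are in the excluded case.

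\textit{Lower bound.} The inequality $(\hat a_0-\sqrt{Vs})^*(\hat a_0-\sqrt{Vs})\geq0$ implies
\[
p_\Lambda\geq V^{-1}\sum_xF_x(s)-s .
\]
For hard-core sites we restrict the quadratic forms, and for perfect sites we use monotone convergence as $\lambda_x\downarrow0$. The ergodic theorem for the non-negative variables $F_x(s)$, with $s$ rational, gives $\liminf p_\Lambda\geq p$ almost surely. This settles the case $p=\infty$.

\textit{Upper bound.} Let $p<\infty$, and fix $\delta>0$ with $(1+\delta)\kappa<1$.

Suppose first that $0<\lambda_x<\infty$ for all $x\in\Lambda$, and put $\gamma=1/(8V)$. Let $s_0$ maximize $\sum_xF_x^\gamma(s)-Vs/(1+\delta)$, and choose $w_x=(F_x^\gamma)'(s_0)$ in (\ref{Q}). Then $\sum_xc_x=V$. Also $c_x/(1+\delta)\geq w_x$, with equality if $s_0>0$. By Proposition \ref{LY}(i), each supremum $P_x^\gamma(c_x/(1+\delta))$ is attained at this same point $s_0$. Consequently
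\begin{equation}\label{irh}
p_\Lambda\leq\sup_{s\geq0}\Big\{\frac1V\sum_xF_x^{\gamma}(s)-\frac s{1+\delta}\Big\}+\frac{2+\beta^{-1}\ln(1+1/\delta)}{V}.
\end{equation}

In the general case take an integer $R\geq2$ and put
\[
\lambda_x^R=\min\{\lambda_x,R(1+(b_x)_-)\},\qquad b_x^R=\min\{b_x,R\},\qquad
F_{x,R}(s)=F\big(s;(1-\tfrac1R)\lambda_x^R,b_x^R\big).
\]
Replacing $(\lambda_x,b_x)$ by $(\lambda_x^R,b_x^R)$ can only increase $p_\Lambda$. We apply (\ref{irh}) to the parameters $(\lambda_x^R+\alpha,b_x^R)$ with $\alpha>0$. If $V\geq R$, then $4\gamma\leq1/R$. Since $n\leq n(n-1)+1$, for these parameters we have
\[
h_x-\gamma q_x\geq(1-\tfrac1R)\lambda_x^Rn_x(n_x-1)+b_x^Rn_x-\gamma(4\lambda_x^R+4\alpha+R).
\]
Let $\alpha\downarrow0$, using monotone convergence in each sector of fixed $N$. This gives
\begin{equation}\label{trunc}
p_\Lambda\leq\sup_{s\geq0}\Big\{\frac1V\sum_xF_{x,R}(s)-\frac s{1+\delta}\Big\}+\frac1{8V^2}\sum_x(4\lambda_x^R+R)+\frac{C(\beta,\delta)}V .
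\end{equation}
The last two terms tend to $0$ almost surely, because $\E\lambda_x^R\leq R(1+\E g)<\infty$.

Directly from the definition, $g((1-\frac1R)\lambda^R,b^R)\leq1+2g(\lambda,b)$. So $F_{x,R}(s)$ is integrable by Lemma \ref{size}. As $R\to\infty$ it decreases to $F_x(s)$; for $\lambda_x=\infty$ this follows from monotone convergence of the quadratic forms, and hence of the eigenvalues. Therefore $V^{-1}\sum_xF_{x,R}\to\bar F$ almost surely, when first $V\to\infty$ and then $R\to\infty$. Both limits are locally uniform in $s$, since the functions are increasing and the limits are continuous.

Choose $S$ with $\bar F(S)-S/(1+\delta)<\bar F(0)$. The function in braces in (\ref{trunc}) is concave, and for large $R$ and then large $V$ it is smaller at $S$ than at $0$. Its supremum is then attained in $[0,S]$. Hence
\[
\limsup_\Lambda p_\Lambda\leq\sup_{s\geq0}\{\bar F(s)-s/(1+\delta)\}\qquad\text{a.s.}
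\]
The maximizers on the right remain bounded as $\delta\downarrow0$, so the right-hand side tends to $p$. \qed

\section{Phase Diagram}

\subsection{Infinite-range hopping}

\noindent\textit{Proof of Theorem \ref{main}(b)}: If $\lambda_x=0$ a.s., then $\bar F(s)-s$ is affine with slope $\E\chi_x-1=\kappa-1<0$, so $s_*=0$. Otherwise $\bar F(s)-s$ is strictly concave by Proposition \ref{LY}(i), and it tends to $-\infty$. Its derivative is $\E F_x'(s)-1$ for $s>0$, and this tends to $\E\chi_x-1\in(-1,\infty]$ as $s\downarrow0$. All statements about the maximizer follow.

Let $p_\Lambda(J)$ be the pressure of $\sum_xh_x-J\hat a_0^*\hat a_0$. We apply part (a) with the parameters $(\beta J,\lambda_x/J,b_x/J)$. For rational $J$ near $1$ this gives, almost surely,
\[
p_\Lambda(J)\to p(J):=\sup_{s\geq0}\{\bar F(s)-s/J\}<\infty .
\]
The maximizers are bounded for $J$ near $1$, and the maximizer is unique at $J=1$. Hence $p(J)$ is differentiable at $J=1$, with $p'(1)=s_*$. The functions $p_\Lambda(J)$ are convex, so their derivatives $p_\Lambda'(1)=V^{-1}\langle\hat a_0^*\hat a_0\rangle$ converge to $s_*$. \qed

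\begin{remark}\label{conc}\rm
In the notation of \cite{DPZ}, the one-site expectation of $a_x+a_x^*$ with source $r$ is $\xi_x(r)=2rF_x'(r^2)$. For $\lambda_x>0$, formula (\ref{product}) shows that $\xi_x(r)/r$ is strictly decreasing. So the self-consistency equation has at most one positive solution, both in finite volume and in the limit. This is the conclusion which \cite{DPZ} draws from the conjectured concavity of $\xi_x$. It follows that the gap equation $\E\chi_x=1$ is the true boundary of the condensed phase. For disorder in a compact subset of $(0,\infty)\times\mathbb R$, the bounds on $F_x''$ show that $s_*$ is comparable to $(\E\chi_x-1)_+$, so the transition is continuous.
\end{remark}

\subsection{Arbitrary hopping}

In one direction the mean-field criterion needs no assumption on the range of the hopping. The argument is modelled on the use of the Lebowitz inequality \cite{L} for the Ising model, with Proposition \ref{LY}(iii) in its place.

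\begin{theorem}\label{normal}
Let $0<\lambda_x<\infty$, let $t$ be any hopping matrix, and put $X=\operatorname{diag}(\chi_x)$. If the spectral radius of $Xt$ is less than $1$, then
\begin{equation}\label{walk}
0\leq\beta(a_x,a_y)\leq\big[(1-Xt)^{-1}X\big]_{xy}.
\end{equation}
In particular, let the parameters lie in a compact subset of $(0,\infty)\times\mathbb R$ on which $\chi_x\leq\bar\chi<1$. Then $(a_x,a_y)$ decays exponentially in the graph distance defined by $t$, and $\langle\hat a_0^*\hat a_0\rangle$ is bounded uniformly in $\Lambda$ and $t$.
\end{theorem}

\noindent\textit{Proof}: Let $\cZ_\theta$ be the function (\ref{Z}) with hopping $\theta t$, and put
\[
G_{xy}(\theta)=\beta^{-1}\partial_{u_x}\partial_{v_y}\ln\cZ_\theta\big|_0\geq0 .
\]
Then $G(0)=X$ and $G_{xy}(1)=\beta(a_x,a_y)$. At $\xi=\eta=0$ we have $\partial_{\xi_i}\cZ_\theta=\beta^{-1}\partial_{u_i}\cZ_\theta$ and $\partial_{\eta_j}\cZ_\theta=\beta^{-1}\partial_{v_j}\cZ_\theta$, and also
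\[
\beta^{-1}\partial_\theta\ln\cZ_\theta=\sum_{i,j}t_{ij}\big(\partial_{\xi_i}\partial_{\eta_j}\ln\cZ_\theta+\partial_{\xi_i}\ln\cZ_\theta\;\partial_{\eta_j}\ln\cZ_\theta\big).
\]
Apply $\partial_{u_x}\partial_{v_y}$ at the origin. The first term is non-positive by Proposition \ref{LY}(iii). By gauge invariance the second one gives $\sum_{i,j}G_{xj}t_{ji}G_{iy}$. Thus $G'\leq GtG$ entrywise.

The matrix $\bar G(\theta)=\sum_{k\geq0}\theta^k(Xt)^kX$ solves $\bar G'=\bar Gt\bar G$ with $\bar G(0)=X$. Hence
\[
(G-\bar G)'\leq(G-\bar G)\,tG+\bar Gt\,(G-\bar G).
\]
The coefficients are non-negative, so Gronwall's inequality for the positive parts of the entries gives $G\leq\bar G$. This proves (\ref{walk}).

If $\chi_x\leq\bar\chi<1$, then $G_{xy}(1)\leq\sum_k\bar\chi^{k+1}(t^k)_{xy}$. This gives the exponential decay and the bound $\sum_yG_{xy}(1)\leq\bar\chi/(1-\bar\chi)$. Inequality (\ref{falk}) at $\theta=1$, $z=0$, with $\nu=1/\beta$ and $k=\beta/12$, then yields
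\[
\langle\hat a_0^*\hat a_0\rangle\leq\frac{\bar\chi}{\beta(1-\bar\chi)}+\frac{\beta}{12V}\sum_x\langle q_x\rangle .
\]
By convexity, $V^{-1}\sum_x\langle q_x\rangle$ is at most the pressure with $h_x-q_x$ in place of $h_x$. That pressure is uniformly bounded, because $\sum t_{xy}a_x^*a_y\leq N$. \qed

For the non-random model the hypothesis is simply $\chi<1$. So wherever the IRH model is strictly inside its normal phase, the nearest-neighbour model on a torus of any dimension, with the same total hopping rate, has no zero-mode condensate.

\section{Conclusion}

For infinite-range hopping, the formula of \cite{DPZ} holds for all ergodic disorder apart from one necessary exception, and its unique maximizer is the condensate density. For general hopping and bounded independent disorder, the same formula is accurate up to $(2\beta)^{-1}\tau\ln(1/\tau)+O(\tau)$. The complete graph shows that this bound is optimal.

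Two questions are not answered here. First, we have proved the uniqueness for which the conjecture of \cite{BD} was invoked, but not the concavity of $r\mapsto\xi_x(r)$ itself. Formula (\ref{product}) gives
\[
\xi_x''(r)=\frac4\beta\sum_j\frac{r(r^2-3s_j)}{(r^2+s_j)^3},
\]
which proves concavity only for $r^2\leq3\min_js_j$. Second, we do not prove that there is a condensate in the thermodynamic limit when the range of the hopping is fixed. Theorem \ref{normal} only restricts the region in which it can occur.

\end{document}
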